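\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bdy}{{\partial}}
\newcommand{\lift}[1]{{\widetilde{#1}}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title{A short proof of the $H + nK$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriah, Schleimer, and Sedgwick proved that a surface $K$ is
incompressible whenever the Haken sums $H + nK$ include infinitely many
distinct strongly irreducible Heegaard splittings.  We give a short
proof.  It uses one sweepout when $K$ has genus at least two and one
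Dehn twist when $K$ is a torus.  No local detection theorem is needed,
nor is the No Nesting Lemma.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Introduction}

A.~Casson and C.~Gordon (see~\cite{MoriahSchultens98}) answered a
question of F.~Waldhausen~\cite{Waldhausen78} by building closed
three-manifolds with strongly irreducible Heegaard splittings of
unbounded genus.  Y.~Moriah, S.~Schleimer, and E.~Sedgwick~\cite{MSS}
recognized these splittings as Haken sums of one fixed surface with more
and more copies of another.  Their main result is:

\begin{theorem}[{\cite[Theorem~1.1]{MSS}}]
\label{Thm:Main}
Let $H$ and $K$ be transverse closed orientable surfaces in a closed
orientable three-manifold $M$, and fix a Haken sum $H + K$.  If there is
an infinite set of positive integers $n$ for which the surfaces $H + nK$
are strongly irreducible Heegaard splittings, no two of them isotopic,
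then $K$ is incompressible.
\end{theorem}

As in~\cite{MSS}, the surface $K$ is understood to be connected; for
disconnected $K$ see Remark~\ref{Rem:Disconnected}.

The original proof occupies Sections~4 to~6 of~\cite{MSS}.  When $K$ has
genus at least two it rests on M.~Scharlemann's No Nesting
Lemma~\cite{Scharlemann98}.  When $K$ is a torus it requires
Scharlemann's local detection theorem for balls~\cite{Scharlemann98},
the local detection theorem of T.~Kobayashi and Y.~Rieck for knot
exteriors~\cite{KobayashiRieck04}, and two iterated isotopy procedures.
More general sequences of splittings have been studied, by means of
branched surfaces and under further hypotheses on $M$, by
T.~Li~\cite{Li06}, by T.~Colding and D.~Gabai~\cite{ColdingGabai18}, and
by T.~Kalelkar~\cite{Kalelkar}.  That work depends on measured
laminations or on minimal surfaces.

Our proof quotes only the classical facts listed in
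Section~\ref{Sec:Preliminaries}.  In Section~\ref{Sec:Straighten} we
describe the sums near $K$ by a single equation, $f(x) = kt$, in which
the circle-valued map $f$ may be chosen freely within its homotopy
class.  Thus the curves of $H \cap K$ never have to be simplified.
Section~\ref{Sec:Sweep} contains a sweepout argument, which settles the
higher genus case in Section~\ref{Sec:HigherGenus}.  For a torus we take
$f$ to be linear.  Adding copies of $K$ is then a Dehn twist, and
Section~\ref{Sec:Torus} undoes this twist using only the irreducibility
of $M$.  We end with a question in Section~\ref{Sec:Questions}.

Several ingredients are borrowed.  From~\cite{MSS} we keep the
separating compressing disk, the nested annuli in it, the comparison
with a cyclic cover of $K$, and the rotation of a solid torus.  In
particular, our Claim~\ref{Clm:Curves} adapts their Claim~5.7 so that it
also does the work of their Claim~5.8.  The method of
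Claim~\ref{Clm:Level} is standard; see~\cite{RubinsteinScharlemann96},
\cite[Lemma~3.3]{BSS06}, and~\cite[Section~3]{BachmanDerbyTalbot06}.
The relation between adding tori and twisting is folklore.  It is also
known that a twist along a compressible torus in an irreducible manifold
is isotopically trivial, for the reasons we give; see, for instance,
R.~Gompf~\cite[Section~2]{Gompf17}.  Our contribution is to show that
Lemma~\ref{Lem:Straighten} makes these elementary tools sufficient.

\section{Preliminaries}
\label{Sec:Preliminaries}

Throughout, $M$ is a closed, connected, orientable three-manifold.
Surfaces in $M$ are embedded and piecewise smooth, and corners are
rounded when convenient.  We write $\approx$ for ambient isotopy, $I$
for $[0,1]$, and $S^1$ for $\RR/\ZZ$.  An equation involving a point of
$S^1$ is read modulo one.  Homotopies of curves are free and ignore
orientation.

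A simple closed curve in a surface is {\em essential} if it bounds no
disk there.  A closed, connected, orientable surface $K \subset M$ of
positive genus is {\em compressible} if some essential curve of $K$
bounds a disk in $M$, and is {\em incompressible} otherwise.  Spheres do
not count as incompressible.

A {\em Heegaard splitting} is a closed connected surface $F$ that cuts
$M$ into two handlebodies, $V$ and $W$.  A {\em meridian} of $V$ is an
essential curve of $F$ that bounds a disk in $V$, and likewise for $W$.

\begin{define}
The splitting $F$ is {\em irreducible} if no curve is a meridian of both
$V$ and $W$.  It is {\em strongly irreducible}~\cite{CassonGordon87} if
every meridian of $V$ meets every meridian of $W$.
\end{define}

The second condition implies the first, since a curve can be pushed off
itself.  We use three classical facts.
\begin{itemize}
\item
Dehn's lemma and the loop theorem~\cite[Chapter~4]{Hempel76}.  An
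essential curve of $F$ that is null-homotopic in $V$ is a meridian of
$V$.  A compressible surface $K$ has a {\em compressing disk}: an
embedded disk $D$ such that $D \cap K = \bdy D$ is essential in $K$.
\item
Haken's lemma~\cite{Haken68}.  If $M$ has an irreducible splitting then
$M$ is {\em irreducible}: each embedded sphere bounds a ball.
\item
Two disjoint homotopic simple closed curves in a closed orientable
surface either both bound disks or cobound an annulus~\cite{Epstein66}.
\end{itemize}

Finally, let $H$ and $K$ be transverse closed orientable surfaces in
$M$.  Near a curve of $H \cap K$ their union is the product of a cross
with a circle, and the cross can be resolved in two ways.

\begin{define}
A {\em Haken sum} $H + K$ is the result of choosing one resolution along
each curve of $H \cap K$.  To form $H + nK$, replace $K$ by $n$ parallel
copies and repeat the chosen resolution along all $n$ copies of each
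curve.
\end{define}

From now on $H$, $K$, and the Haken sum are fixed, with $K$ connected.

\section{Straightening the sum}
\label{Sec:Straighten}

Both halves of the proof start from the following normal form.

\begin{lemma}
\label{Lem:Straighten}
There are a product neighborhood $N = K \times I$ of $K$ and a map $f_0
\colon K \to S^1$ with the following property.  For every smooth map $f$
homotopic to $f_0$ there are an integer $m$ and surfaces $S_k \approx H
+ (k+m)K$, for $k \geq 1$, which all agree outside $N$ and satisfy
\begin{equation}
\label{Eqn:Straight}
S_k \cap N = \{ (x,t) \in K \times I \mid f(x) = kt \}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma = H \cap K$.  Choose a product neighborhood $N^+ = K \times
[-1,2]$ of $K = K \times \{1/2\}$ that meets $H$ in $\Gamma \times
[-1,2]$, and set $N = K \times I$.  Give the curves $\gamma$ of $\Gamma$
disjoint neighborhoods $\gamma \times [-1/2,1/2]$ in $K$, directed so
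that the chosen resolution joins the lower half of $\gamma \times
[-1,2]$ to the positive side of $\gamma$.  Put $f_0(y,s) = s$ on these
annuli and $f_0 = 1/2$ elsewhere.  Thus $f_0^{-1}(0) = \Gamma$.

Fix $n \geq 1$.  Call a map $\rho \colon N^+ \to [0,n]$ a {\em height}
if it restricts to an increasing homeomorphism from each fiber $\{x\}
\times [-1,2]$ onto $[0,n]$.  Define
$$S(\rho) = (H \setminus N^+) \cup
\{ (x,t) \in N^+ \mid f_0(x) = \rho(x,t) \}.$$
Linear interpolation between two heights induces an isotopy of $N^+$,
along the fibers and fixing the boundary.  So the isotopy class of
$S(\rho)$ depends only on $n$.

This class is that of $H + nK$.  To see this, use $u = \rho$ as the
vertical coordinate.  Away from the annuli we find $n$ copies of $K$, at
$u = 1/2, \ldots, n - 1/2$.  Over an arc $\{y\} \times [-1/2,1/2]$ we
find the segments $u = s + j$, for $0 \leq j \leq n$.  The first and
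last of these join $H$ to the lowest and highest copies of $K$.  Each of
the others joins copy $j$ on the negative side to copy $j+1$ on the
positive side.  This is the prescribed resolution.

Now suppose that $f$ is homotopic to $f_0$.  Then $f_0 = f + g$ for some
function $g \colon K \to \RR$.  After adding an integer to $g$ we may
choose an integer $m$ with $0 < g < m$.  For $n = k + m$, let $\rho$ be
the height taking the values
$$0, \qquad g(x), \qquad g(x) + k, \qquad m + k$$
at $t = -1, 0, 1, 2$ respectively, and affine in $t$ in between.  Set
$S_k = S(\rho)$.  Outside $N$ the function $\rho$, taken modulo one,
does not depend on $k$.  Inside $N$ we have $\rho = g(x) + kt$, so the
equation $f_0(x) = \rho$ becomes $f(x) = kt$.
\end{proof}

\begin{lemma}
\label{Lem:Nonzero}
If $H + nK$ is connected for infinitely many $n$ then $f_0$ is not
null-homotopic.  In particular, $K$ is not a sphere.
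\end{lemma}

\begin{proof}
Otherwise we may take $f = 0$ in~\eqref{Eqn:Straight}.  For every $k
\geq 3$ the surfaces $K \times \{1/k\}$ and $K \times \{2/k\}$ are then
distinct components of $S_k$.
\end{proof}

\section{Sweeping across a sphere}
\label{Sec:Sweep}

The next lemma is the only place where the full force of strong
irreducibility is used.

\begin{lemma}
\label{Lem:Annuli}
Let $F$ be a strongly irreducible splitting of $M$, with handlebodies
$V$ and $W$, and let $\Sigma \subset M$ be a sphere transverse to $F$.
Suppose that $A$ is an annulus component of $\Sigma \cap V$ and $A'$ is
an annulus component of $\Sigma \cap W$.  Then, for at least one of $A$
and $A'$, the two boundary curves are homotopic in $F$.
\end{lemma}

Choose spines of $V$ and $W$ transverse to $\Sigma$.  Their complement
is a product $F \times (-1,1)$, with levels $F_t$, where $F_0 = F$ and
the negative levels lie in $V$.  We put this sweepout in general
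position, as follows.  For $t$ near $\pm 1$, the thin handlebody bounded
by $F_t$ meets $\Sigma$ only in small disks about points of the spine.
All but finitely many $t$ are {\em regular}, meaning that $F_t$ is
transverse to $\Sigma$.  Each remaining level has a single center or
saddle tangency.  For regular $t$, let $C_t$ be the projection of
$\Sigma \cap F_t$ to $F$.

\begin{claim}
\label{Clm:Level}
For some regular $t$, no curve of $C_t$ is essential in $F$.
\end{claim}

\begin{proof}
Suppose not, and let $t$ be regular.  Among the curves of $\Sigma \cap
F_t$ that are essential in $F_t$, let $\alpha$ be innermost on $\Sigma$.
So $\alpha$ bounds a disk in $\Sigma$ whose interior meets $F_t$ only in
inessential curves.  Cut this disk along $F_t$.  The piece adjacent to
$\alpha$ is a planar surface in one of the handlebodies bounded by
$F_t$, and its other boundary curves are null-homotopic there.  Hence so
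is $\alpha$.  Thus every $C_t$ contains a meridian of $V$ or of $W$.

For $t$ near $-1$ all curves of $C_t$ bound disks in $V$, so $C_t$
contains a meridian of $V$.  For $t$ near $1$ it contains a meridian of
$W$.  It follows that there are regular values $s \leq t$, with at most
one tangency between them, such that $C_s$ contains a meridian of $V$
and $C_t$ contains a meridian of $W$.

However, $C_s$ and $C_t$ can be isotoped to be disjoint.  Indeed, a
center only creates or destroys an inessential curve.  A saddle surgers
the curves along a band lying on one side of $\Sigma$, and pushing the
new curves slightly to that side takes them off the old ones.  This
contradicts strong irreducibility.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Annuli}]
Take $t$ as in Claim~\ref{Clm:Level}.  Moving $t$ slightly, and
exchanging the roles of $V$ and $W$ if necessary, we may assume that $t
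> 0$.  Let $P = F \times [0,t] \subset W$.  Take the one or two
components of $A' \cap P$ that meet $\bdy A'$, and cap off their
boundary curves on $F_t$ by disks in $F_t$.  We obtain a singular
annulus, or a pair of singular disks, in $P$ with boundary $\bdy A'$.
In either case, projecting to $F$ shows that the two curves of $\bdy A'$
are homotopic.
\end{proof}

\section{Adding a surface of higher genus}
\label{Sec:HigherGenus}

The first half of Theorem~\ref{Thm:Main} is:

\begin{theorem}
\label{Thm:HigherGenus}
If $K$ has genus at least two, and $H + nK$ is a strongly irreducible
Heegaard splitting for infinitely many $n$, then $K$ is incompressible.
\end{theorem}

Here is the plan.  A compressing disk, extended across $N$, meets $S_k$
in many concentric circles.  We find three consecutive circles such that
the middle one is homotopic in $S_k$ to neither neighbor.  The two
annuli between them then violate Lemma~\ref{Lem:Annuli}.

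\subsection{Lifting the boundary of a disk}

Fix $N$, any $f$, and the surfaces $S_k$ as in
Lemma~\ref{Lem:Straighten}.  Suppose that $K$ has a compressing disk
$D$, with boundary $c$.  We may assume that $c$ separates $K$.  For if
it does not, band two parallel copies of $D$ together along a curve of
$K$ crossing $c$ once.  The new boundary cuts off a one-holed torus, and
is essential because $K$ has genus at least two.  So $c$ divides $K$
into subsurfaces $K'$ and $K''$, both of positive genus.

Consider the surface
$$\lift{K} = \{ (x,u) \in K \times \RR \mid f(x) = u \}.$$
This is an infinite cyclic cover of $K$, possibly disconnected.  Along
any lift of a loop in $K$, the coordinate $u$ changes by the degree of
$f$ on that loop.  As $c$ is null-homologous its preimage is a sequence
of circles $c_i \subset c \times \RR$, for $i \in \ZZ$.  Each is a graph
over $c$, and $c_{i+1}$ lies one unit above $c_i$.

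\begin{claim}
\label{Clm:Curves}
There is a compact subsurface $R \subset \lift{K}$, containing $c_{-1}$,
$c_0$, and $c_1$, with the following property.  Whenever $R$ is embedded
in a closed, connected, orientable surface $F$, the curve $c_0$ is
homotopic in $F$ to neither $c_{-1}$ nor $c_1$.
\end{claim}

\begin{proof}
Suppose first that $f$ has degree zero on all loops in one side of $c$,
say $K'$.  Then the cover is trivial over $K'$, and the $c_i$ bound
disjoint copies $K'_i$ of $K'$.  Take $R = K'_{-1} \cup K'_0 \cup K'_1$.
The curves $c_0$ and $c_{\pm 1}$ cut $F$ into three pieces: $K'_0$,
$K'_{\pm 1}$, and a piece containing $K'_{\mp 1}$.  All three have
positive genus.  So the two curves neither bound disks nor cobound an
annulus.

Otherwise there are loops $a \subset K'$ and $b \subset K''$ on which
$f$ has nonzero degree.  Base them at a common point of $c$.  Passing to
powers, we may assume that both have the same degree $p \geq 2$.  Push
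them off $c$ except at their endpoints; they need not be simple.  The
lift of $ab^{-1}$ that starts on $c_0$ is a closed curve $\delta$.  It
crosses $c_0$ once, crosses $c_p$ once, and meets no other $c_i$.  Let
$R$ be any compact subsurface containing $\delta \cup c_{-1} \cup c_0
\cup c_1$ in its interior.  Then mod two intersection with $\delta$
distinguishes $c_0$ from $c_{\pm 1}$ in $F$.
\end{proof}

\subsection{Reaching a contradiction}

Choose an integer $j$ with $R \subset K \times (-j,j)$.  Choose $k \geq
2j$ so that $S_k$ is a strongly irreducible splitting.
By~\eqref{Eqn:Straight}, the map
$$K \times [-j, k-j] \to N, \qquad (x,u) \mapsto (x, (u+j)/k)$$
carries the part of $\lift{K}$ in its domain onto $S_k \cap N$.  It thus
embeds $R$ in $S_k$, and it turns $c_{-1}$, $c_0$, $c_1$ into
consecutive curves of transverse intersection of $S_k$ with the annulus
$c \times I$.  Let $A$ and $A'$ be the two subannuli of $c \times I$
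between these curves.  Their interiors miss $S_k$, and they meet $c_0$
from opposite sides of $S_k$.  So they lie in opposite handlebodies.

Now push $D$ out of $N$, so that $D \cap N = \bdy D$ is a boundary curve
of $c \times I$.  Then $D \cup (c \times I)$ is an embedded disk.
Thicken it to one side to obtain a ball, whose boundary sphere $\Sigma$
contains $A \cup A'$.  Perturb $\Sigma$ away from $A \cup A'$ to be
transverse to $S_k$.  By Lemma~\ref{Lem:Annuli}, the curve $c_0$ is
homotopic in $S_k$ to $c_{-1}$ or to $c_1$.  This contradicts
Claim~\ref{Clm:Curves} and proves Theorem~\ref{Thm:HigherGenus}. \qed

\section{Adding a torus}
\label{Sec:Torus}

The second half of Theorem~\ref{Thm:Main} follows from a statement that
does not mention Heegaard splittings.

\begin{theorem}
\label{Thm:Torus}
Suppose that $M$ is irreducible, that $K$ is a compressible torus, and
that $H + nK$ is connected for infinitely many $n$.  Then there is an
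integer $d > 0$ such that $H + nK \approx H + (n+d)K$ for all large $n$.
\end{theorem}

\subsection{Twisting along the torus}

Take $N$ as in Lemma~\ref{Lem:Straighten}.  Attach to $N$ a two-handle
whose core is a compressing disk.  The result has a sphere boundary
component, which bounds a ball $B \subset M$.  There are two
possibilities:
\begin{itemize}
\item
$N$ is contained in $B$, or
\item
the union of $B$ and the two-handle is a solid torus $X$, and $X \cap N
= \bdy X$ is a component of $\bdy N$.
\end{itemize}
Identify $K$ with $\RR^2/\ZZ^2$.  In the second case, do so by means of
a product structure $X \cong D^2 \times S^1$.  Then the action of
$\RR^2/\ZZ^2$ on $\bdy X$ by translations extends to an action on $X$,
rotating the two factors.

By Lemma~\ref{Lem:Nonzero}, the map $f_0$ is homotopic to $f(x) = w
\cdot x$ for some nonzero $w \in \ZZ^2$.  Let $S_k$ be the surfaces that
Lemma~\ref{Lem:Straighten} provides for this $f$, and set $d = w \cdot w
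> 0$.  Let $\tau \colon M \to M$ be the Dehn twist given by
$$\tau(x,t) = (x + tw, t)$$
on $N$ and by the identity elsewhere.  Since $f(x + tw) = f(x) + td$,
equation~\eqref{Eqn:Straight} gives
\begin{equation}
\label{Eqn:Twist}
\tau(S_k) = S_{k+d}.
\end{equation}

\subsection{Undoing the twist}

It remains to check:

\begin{claim}
\label{Clm:Untwist}
Every closed surface $S \subset M$ is isotopic to $\tau(S)$.
\end{claim}

\begin{proof}
Suppose that $N \subset B$.  Some ambient isotopy shrinks $B$ to a small
ball missing $S$.  Its inverse carries $S$ to a surface $S'$ missing
$B$.  As $\tau$ is supported in $B$ we have $\tau(S) \approx \tau(S') =
S' \approx S$.

Suppose instead that $\bdy X = K \times \{1\}$.  For $s \in I$, let
$\tau_s$ act by $(x,t) \mapsto (x + stw, t)$ on $N$, by $sw$ on $X$, and
by the identity elsewhere.  Since $w \in \ZZ^2$, this is an isotopy from
the identity to $\tau$.  If $\bdy X = K \times \{0\}$ then use $(x +
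s(t-1)w, t)$ on $N$ and $-sw$ on $X$.
\end{proof}

Together with~\eqref{Eqn:Twist} this gives $S_k \approx S_{k+d}$ for all
$k \geq 1$, which proves Theorem~\ref{Thm:Torus}. \qed

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Heegaard splittings are connected, so $K$ is not a sphere, by
Lemma~\ref{Lem:Nonzero}.  If $K$ has genus at least two then
Theorem~\ref{Thm:HigherGenus} applies.  Suppose that $K$ is a torus.  By
Haken's lemma $M$ is irreducible.  If $K$ were compressible then, by
Theorem~\ref{Thm:Torus}, the surfaces $H + nK$ would fall into finitely
many isotopy classes, contrary to hypothesis.
\end{proof}

\begin{remark}
\label{Rem:Disconnected}
If $K$ is allowed to be disconnected then some of its components may
compress.  For example, add to $K$ the boundary of a thin tube about a
curve in $H \setminus K$.  With suitable resolutions, an even number of
copies of this torus only twists the sum about the tube, and so leaves
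its isotopy class unchanged.  However, Lemma~\ref{Lem:Straighten} holds
as stated for disconnected $K$, and the remaining arguments apply to
each component.  They show that no component is a sphere, that every
component of genus at least two is incompressible, and that the
components cannot all be compressible tori.  For the last statement,
take $d$ to be a common multiple of the periods of the components and
compose the corresponding powers of their twists.
\end{remark}

\section{Questions}
\label{Sec:Questions}

When $K$ is a torus, the proof above gives Theorem~\ref{Thm:Main} for
splittings that are merely irreducible.  In higher genus strong
irreducibility is needed for Claim~\ref{Clm:Level}, so our argument does
not decide the following.

\begin{question}
Does Theorem~\ref{Thm:HigherGenus} remain true if the splittings $H +
nK$ are only assumed to be irreducible?
\end{question}

\end{document}
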